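\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\title[A short existence proof for EAC $G_2$-manifolds]{A short existence
proof for asymptotically cylindrical 7-manifolds of holonomy $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\ZE}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tv}{\tilde\varphi}
\newcommand{\we}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\gtstr}{$G_2$\nobreakdash-\hspace{0pt}structure}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

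\begin{abstract}
We give a short proof of the theorem of Kovalev and Nordstr\"om that a closed
$G_2$-structure with small torsion and a cylindrical end can be perturbed to a
torsion-free, exponentially asymptotically cylindrical (EAC) one. A new
criterion for the torsion to vanish reduces existence, on any complete manifold
of bounded geometry, to a fixed point problem for the $L^2$ projection onto
exact forms. Exponential decay follows from Stokes' theorem. We then deduce the
existence of EAC metrics with holonomy equal to $G_2$. Neither Joyce's existence
theorem nor Fredholm theory on non-compact manifolds is used.
\end{abstract}

\maketitle

\section{Introduction}

Metrics with holonomy $G_2$ were found locally by Bryant \cite{bryant87}, on
complete manifolds by Bryant and Salamon \cite{BS}, and on compact manifolds by
Joyce \cite{joyce96,joyce00}. Joyce's examples rest on a theorem which perturbs
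a closed \gtstr{} with small torsion to a torsion-free one. Exponentially
asymptotically cylindrical (EAC) manifolds entered the subject through Kovalev's
gluing construction \cite{kovalev03}, in which the pieces have holonomy $SU(3)$.
Kovalev and Nordstr\"om \cite{KN} extended Joyce's theorem to manifolds with a
cylindrical end, and so obtained the first EAC metrics with holonomy exactly
$G_2$.

Our aim is to give a simpler proof of their perturbation theorem
\cite[Theorem~3.1]{KN} and of the resulting existence theorem
\cite[Theorem~4.1]{KN}. The argument in \cite{KN} solves Joyce's second order
equation for a 2-form by iteration, inverting the Laplacian at each step by
Hodge theory in weighted Sobolev spaces. The limiting 3-form is shown to decay
by studying a flow near a hyperbolic fixed point in a Banach manifold. Weighted
Hodge theory then gives a bounded primitive, and an adaptation of
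\cite[Theorem~10.3.7]{joyce00} shows that the torsion vanishes. Kovalev
\cite{kovalev13} proved a $Spin(7)$ analogue. Foscolo, Haskins and Nordstr\"om
\cite{FHN} recently treated asymptotically locally conical ends, again by way of
Joyce's iteration and his Theorem~10.3.7. Platt \cite{platt} solves Joyce's
equation in weighted H\"older spaces, which gives sharper estimates on
resolutions of $T^7/\Gamma$.

The proof below starts from the following observation
(Proposition~\ref{criterion}). If $\varphi$ is a complete closed \gtstr{} and
\[ u\,{*_\varphi}\varphi+a\we\varphi \]
is closed for some function $u\ge\frac12$ and some square-integrable 1-form $a$,
then $\varphi$ is torsion-free. This takes one integration by parts and involves
no smallness assumption. Its closest antecedent is \cite[\S10.3]{joyce00}, from
which we take the idea of using a function and a 1-form to simplify the
linearised equation. Joyce pairs them with forms belonging to the background
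structure, and needs uniform smallness to show that they do no harm. We pair
them with the unknown structure, and the error terms disappear. To our knowledge
this form of the criterion is new.

For a suitable choice of $u$ and $a$, it is enough to find a correction $\chi$
to the 3-form satisfying
\[ \chi=P(\psi+Q(\chi)). \]
Here $\psi$ measures the initial torsion, $Q$ is a pointwise map of quadratic
order and $P$ is the $L^2$ projection onto the closure of the exact forms. The
projection exists on every Riemannian manifold, so nothing has to be inverted.
The equation is solved by the contraction principle, in the norms introduced by
Joyce \cite[\S\S11.6--11.8]{joyce00}.

The cylindrical end matters only for the decay. There the energy of $\chi$
beyond a cross-section is a boundary integral, which is controlled by the energy
on that cross-section. This is the method used for Saint-Venant's principle by
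Toupin \cite{toupin} and Knowles \cite{knowles}, and for instantons on tubes in
\cite[Ch.~4]{donaldson}.

The standard facts that we use are stated in \S\ref{prelim}. The perturbation
theorem is proved in \S\ref{exist}, and the manifold with holonomy $G_2$ is
constructed in \S\ref{example}. We do not revisit the further examples and the
applications to compact manifolds in \cite[\S\S5--7]{KN}.

\section{Preliminaries}\label{prelim}

\subsection{Closed $G_2$-structures}\label{g2sub}

A \emph{\gtstr{}} on a 7-manifold is a smooth 3-form $\varphi$ which is
\emph{stable}, that is, linearly equivalent at each point to
\[ \varphi_0=dx^{123}+dx^{145}+dx^{167}+dx^{246}-dx^{257}-dx^{347}-dx^{356}. \]
It determines a metric, an orientation and a Hodge star, with $**=1$. We write
$\Theta(\varphi)=*_\varphi\varphi$, and call $\varphi$ complete if its metric is.
The splitting $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$
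expresses any 3-form uniquely as
\begin{equation}\label{types}
\chi=f\varphi+*(b\we\varphi)+\chi_{27},
\end{equation}
with $f$ a function and $b$ a 1-form. The derivative of $\Theta$ is
\cite[Propn.~10.3.5]{joyce00}
\begin{equation}\label{dtheta}
D\Theta_\varphi(\chi)=\tfrac43f\,{*\varphi}+b\we\varphi-*\chi_{27}.
\end{equation}

If $d\varphi=0$, then the torsion $\nabla\varphi$ is a universal linear function
of a 2-form $\tau$ of type $\Lambda^2_{14}$, and
\begin{equation}\label{torsion}
d\Theta(\varphi)=\tau\we\varphi=-{*\tau},\qquad
\tau\we\Theta(\varphi)=0,\qquad
|\nabla\varphi|\le C|d^*\varphi|,
\end{equation}
with $C$ an absolute constant; see \cite{FG} and \cite[Propn.~1]{bryant06}.

If $\tau=0$ as well, then $\varphi$ is \emph{torsion-free} and its metric is
Ricci-flat. On a simply-connected manifold the holonomy is then $G_2$, $SU(3)$,
$SU(2)$ or trivial \cite[Theorem~10.2.1]{joyce00}, and the space of parallel
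1-forms has dimension $0$, $1$, $3$ or $7$ respectively.

\subsection{Cylindrical ends}

A manifold $M$ has a \emph{cylindrical end} if it is obtained by attaching
$M_\infty=[0,\infty)\times X$ to a compact manifold with boundary $X$. Let $t$ be
the coordinate on $[0,\infty)$. A \gtstr{} on $M_\infty$ is \emph{cylindrical} if
it is independent of $t$ and its metric is a product $dt^2+g_X$. A form
\emph{decays with rate $\delta$} if it is $O(e^{-\delta t})$ together with each
of its derivatives. A \gtstr{} on $M$ is \emph{EAC} if on $M_\infty$ it differs
from a cylindrical one by a form decaying with some positive rate.

Let $\delta_0>0$ be the square root of the least positive eigenvalue of the
Laplacian on 3-forms on $(X,g_X)$. An exact 3-form $\sigma$ on $X$ has the
primitive $d^*\Delta^{-1}\sigma$, which satisfies
\begin{equation}\label{poincare}
\norm{d^*\Delta^{-1}\sigma}_{L^2(X)}\le\delta_0^{-1}\norm{\sigma}_{L^2(X)}.
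\end{equation}

\subsection{Interior estimates}

Let $L=\sum A^i\p_i+A^0$ be a first order elliptic system on a ball
$U\subset\RE^7$, and let $U'$ be a smaller concentric ball. We use the Sobolev
embedding $L^{14}_1(U)\subset C^{0,1/2}(U)$ and the interior $L^p$ and Schauder
estimates \cite[Ch.~6]{morrey} in the following form. The constants depend only
on $U$, $U'$, the ellipticity constant and the quantities named.
\begin{itemize}
\item[(E1)] If the coefficients are smooth, $v\in L^2(U)$ and $Lv\in L^{14}(U)$,
then $v\in L^{14}_1(U')$ and
\[ \norm{v}_{L^{14}_1(U')}\le C\bigl(\norm{Lv}_{L^{14}(U)}+\norm{v}_{L^2(U)}\bigr). \]
Here $C$ depends on bounds for $A^1,\dots,A^7$ in $C^1$ and for $A^0$ in $C^0$.
\item[(E2)] If $v\in L^{14}_1(U)$, and $Lv$ and the coefficients lie in
$C^{k,1/2}(U)$, then $v\in C^{k+1,1/2}(U')$ and
\[ \norm{v}_{C^{k+1,1/2}(U')}\le
C\bigl(\norm{Lv}_{C^{k,1/2}(U)}+\norm{v}_{L^2(U)}\bigr). \]
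Here $C$ depends on $k$ and on bounds for the coefficients in $C^{k,1/2}$.
\end{itemize}

On a Riemannian 7-manifold let $\cB$ be the Banach space of continuous 3-forms
with finite norm
\[ \norm{\chi}_\cB=\norm{\chi}_{L^2}+\norm{\chi}_{C^0}+\norm{\nabla\chi}_{L^{14}}. \]
The next estimate is Joyce's \cite[\S\S11.6--11.8]{joyce00}. We include the
proof, which does not need compactness.

\begin{lem}\label{linear}
Let $M^7$ be complete, with injectivity radius at least $\mu>0$ and curvature
bounded in norm by $\nu$. If $\chi$ is an $L^2$ 3-form with $d\chi=0$ and
$d^*\chi\in L^{14}$ in the sense of distributions, then $\chi\in\cB$ and
\[ \norm{\chi}_\cB\le C_1\bigl(\norm{\chi}_{L^2}+\norm{d^*\chi}_{L^{14}}\bigr), \]
where $C_1$ depends only on $\mu$ and $\nu$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $\mu$ and $\nu$. By Jost and Karcher
\cite{JK}, every ball of a certain fixed radius carries coordinates in which
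$g_{ij}$ and $g^{ij}$ are bounded in $C^1$. Taking centres in a maximal separated
set, we obtain pairs of coordinate balls $U_j'\subset U_j$ of fixed radii such
that the $U_j'$ cover $M$ and the $U_j$ have bounded overlap. By (E1) for
$d+d^*$ and Sobolev embedding,
\[ \norm{\chi}_{C^0(U_j')}+\norm{\nabla\chi}_{L^{14}(U_j')}\le
C\bigl(\norm{d^*\chi}_{L^{14}(U_j)}+\norm{\chi}_{L^2(U_j)}\bigr). \]
The supremum over $j$ bounds $\norm{\chi}_{C^0}$. To bound
$\norm{\nabla\chi}_{L^{14}}$, sum the 14th powers and use
$\sum c_j^{14}\le(\sum c_j^2)^7$ with $c_j=\norm{\chi}_{L^2(U_j)}$.
\end{proof}

\section{Perturbation to a torsion-free $G_2$-structure}\label{exist}

This section is devoted to the following theorem. Norms and operators are those
of $\tv$.

\begin{thm}\label{main}
Given $\mu,\nu,\lambda>0$, there are $\kappa,K>0$ with the following property.
Let $0<s<\kappa$, let $\tv$ be a complete closed \gtstr{} on a 7-manifold $M$,
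and let $\psi$ be a smooth 3-form with $d^*\psi=d^*\tv$. Assume that
\begin{itemize}
\item[(a)] $\norm{\psi}_{L^2}<\lambda s^4$ and $\norm{d^*\psi}_{L^{14}}<\lambda$,
\item[(b)] the injectivity radius is greater than $\mu s$,
\item[(c)] the curvature satisfies $\norm{R}_{C^0}<\nu s^{-2}$.
\end{itemize}
Then there is a smooth exact 3-form $d\eta$ such that $\tv+d\eta$ is a
torsion-free \gtstr{} and
\begin{equation}\label{bounds}
\norm{d\eta}_{L^2}<Ks^4,\qquad \norm{d\eta}_{C^0}<Ks^{1/2},\qquad
\norm{\nabla d\eta}_{L^{14}}<K.
\end{equation}
It is invariant under every diffeomorphism which preserves $\tv$ and $\psi$.

If $M$ has a cylindrical end on which $\tv$ is cylindrical and torsion-free,
then $d\eta$ decays with every rate $\delta<\delta_0$. In particular
$\tv+d\eta$ is EAC.
\end{thm}

\begin{rmk}
A metric with a cylindrical end is complete, so this contains
\cite[Theorem~3.1]{KN}. It also contains the compact case
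\cite[Theorem~11.6.1]{joyce00}. The further hypotheses in \cite{KN}, that $\psi$
has compact support and $\norm{\psi}_{C^0}<\lambda s^{1/2}$, are not needed.
\end{rmk}

We first derive an equation which forces the torsion to vanish. We then solve
it, show that the solution is smooth, and finally prove the decay.

\subsection{A criterion for vanishing torsion}

\begin{prop}\label{criterion}
Let $\varphi$ be a complete closed \gtstr{} on $M$. Suppose that
$u\,\Theta(\varphi)+a\we\varphi$ is closed, for a smooth function $u\ge\frac12$
and a smooth 1-form $a\in L^2$. Then $\varphi$ is torsion-free.
\end{prop}

\begin{proof}
We use the metric of $\varphi$ and write $\Theta=\Theta(\varphi)$. The hypothesis
says that
\[ du\we\Theta+u\,d\Theta+da\we\varphi=0. \]
Wedge this with $\tau$. By \eqref{torsion} the three terms become $0$,
$-u|\tau|^2\vol$ and $da\we d\Theta$. Hence
\[ u|\tau|^2\vol=d(a\we d\Theta). \]
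For a compactly supported function $\zeta$, Stokes' theorem and
$|d\Theta|=|\tau|$ now give
\[ \tfrac12\norm{\zeta\tau}_{L^2}^2\le-2\int_M\zeta\,d\zeta\we a\we d\Theta
\le2\norm{d\zeta}_{C^0}\norm{a}_{L^2}\norm{\zeta\tau}_{L^2}. \]
By completeness we can take $\zeta=1$ on any given compact set, with
$\norm{d\zeta}_{C^0}$ arbitrarily small. Thus $\tau=0$.
\end{proof}

We choose $u$ and $a$ to make the linearisation as simple as possible. Given a
small 3-form $\chi$, define $f$ and $b$ by \eqref{types} with respect to $\tv$,
and set
\[ \Xi(\chi)=\bigl(1-\tfrac73f\bigr)\,\Theta(\tv+\chi)-2b\we(\tv+\chi). \]
By \eqref{dtheta} the linear part of $\Xi$ is
$-f\,{*\tv}-b\we\tv-*\chi_{27}=-{*\chi}$. Therefore
\[ *\Xi(\chi)=\tv-\chi+Q(\chi), \]
where $Q$ is a smooth pointwise map vanishing to second order at $\chi=0$. It is
the same map in every frame that identifies $\tv$ with $\varphi_0$. So there is
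an absolute constant $\eps_1>0$ such that, when $|\chi|\le\eps_1$, the form
$\tv+\chi$ is stable, its metric is within a factor 2 of that of $\tv$, we have
$1-\frac73f\ge\frac12$, and the derivative $Q'(\chi)$ has operator norm at most
$\frac12$.

Proposition~\ref{criterion} now shows that $\tv+\chi$ is torsion-free whenever
$\chi$ is smooth and square-integrable, $|\chi|\le\eps_1$, and
\begin{equation}\label{pde}
d\chi=0,\qquad d^*\bigl(\chi-Q(\chi)\bigr)=d^*\tv.
\end{equation}

\subsection{The fixed point}

Multiply all 3-forms by $s^{-3}$, and hence the metric by $s^{-2}$. This
preserves \eqref{pde} and the pointwise norms of 3-forms. After rescaling,
Lemma~\ref{linear} applies, and (a) reads
\[ \norm{\psi}_{L^2}<\lambda s^{1/2},\qquad
\norm{d^*\psi}_{L^{14}}<\lambda s^{1/2}. \]
All three bounds \eqref{bounds} will follow from the rescaled bound
$\norm{\chi}_\cB<Ks^{1/2}$. We may assume $\lambda s^{1/2}\le1$. Then
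$\norm{\nabla\tv}_{L^{14}}$ is bounded by an absolute constant, by
\eqref{torsion}.

Let $P$ be the orthogonal projection of $L^2(\Lambda^3)$ onto the closure of
$d\Omega^2_c(M)$, where $\Omega^2_c(M)$ denotes the smooth 2-forms of compact
support. Then $dP\xi=0$ and $d^*P\xi=d^*\xi$ as distributions, and
$\norm{P\xi}_{L^2}\le\norm{\xi}_{L^2}$. Lemma~\ref{linear} gives
\begin{equation}\label{Pbound}
\norm{P\xi}_\cB\le C_1\bigl(\norm{\xi}_{L^2}+\norm{d^*\xi}_{L^{14}}\bigr).
\end{equation}
Since $d^*\psi=d^*\tv$, any fixed point of the map
\[ \Phi(\chi)=P\bigl(\psi+Q(\chi)\bigr) \]
solves \eqref{pde}.

\begin{prop}\label{fixed}
Let $K=4C_1\lambda$. If $s$ is small enough in terms of $\mu,\nu,\lambda$, then
$\Phi$ has a unique fixed point $\chi$ in the ball
$\norm{\chi}_\cB\le Ks^{1/2}$. It satisfies $\norm{\chi}_\cB<Ks^{1/2}\le\eps_1$.
\end{prop}

\begin{proof}
As $Q$ is a $GL(7,\RE)$-equivariant function of the pair $(\tv,\chi)$, the chain
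rule gives
\begin{equation}\label{chain}
\nabla_v\bigl(Q(\chi)\bigr)=Q'(\chi)\nabla_v\chi+S(\chi)\nabla_v\tv.
\end{equation}
Here $S$, the partial derivative in $\tv$, also vanishes to second order at
$\chi=0$. Suppose that $\chi_1,\chi_2$ have $\cB$-norm at most $r\le\eps_1$, and
put $w=\chi_1-\chi_2$. Then pointwise
\begin{align*}
|Q(\chi_1)-Q(\chi_2)|&\le Cr|w|,\\
|\nabla(Q(\chi_1)-Q(\chi_2))|&\le
C\bigl(r|\nabla w|+|w||\nabla\chi_1|+r|w||\nabla\tv|\bigr).
\end{align*}
Take the $L^2$ norm of the first line and the $L^{14}$ norm of the second. By
\eqref{Pbound},
\[ \norm{\Phi(\chi_1)-\Phi(\chi_2)}_\cB\le C_2r\norm{\chi_1-\chi_2}_\cB, \]
with $C_2$ depending only on $\mu$ and $\nu$.

Now let $r=Ks^{1/2}$, with $s$ so small that $r\le\eps_1$ and
$C_2r\le\frac12$. By \eqref{Pbound}, $\norm{\Phi(0)}_\cB<r/2$. Hence $\Phi$ is a
contraction mapping the closed ball of radius $r$ into its interior.
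\end{proof}

A diffeomorphism preserving $\tv$ and $\psi$ preserves this ball and commutes
with $\Phi$, so it preserves $\chi$.

\subsection{Smoothness}

The next result uses only \eqref{pde} and $|\chi|\le\eps_1$, so it holds for the
original metric as well as the rescaled one.

\begin{prop}\label{regular}
The form $\chi$ is smooth. For concentric coordinate balls $U'\Subset U$ and
$k\ge0$,
\begin{equation}\label{interior}
\norm{\chi}_{C^k(U')}\le
C\bigl(\norm{\chi}_{L^2(U)}+\norm{\nabla\tv}_{C^k(U)}\bigr).
\end{equation}
The constant depends only on $k$, the two radii, a bound for
$\norm{\nabla\chi}_{L^{14}(U)}$, and $C^{k+1}$ bounds for the coefficients of
$\tv$, of its metric and of the inverse metric.
\end{prop}

\begin{proof}
Let $e_i$ be a local orthonormal frame, so that $d^*=-\sum e_i\hook\nabla_i$.
Extend $Q'(\chi)$ by zero to forms of degree other than 3, and put
\[ Lv=(d+d^*)v+\sum e_i\hook Q'(\chi)\nabla_iv. \]
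At a unit covector the symbol of $d+d^*$ is an isometry, and that of the last
term has norm at most $\frac12$. So $L$ is uniformly elliptic. By \eqref{pde} and
\eqref{chain},
\[ L\chi=d^*\tv-\sum e_i\hook S(\chi)\nabla_i\tv. \]
The right-hand side is linear in $\nabla\tv$, and neither it nor the coefficients
of $L$ involve derivatives of $\chi$. Thus if $\chi$ is bounded in $C^{j,1/2}$ on
a ball, with $j<k$, then (E2) bounds its $C^{j+1,1/2}$ norm on a smaller ball by
the right-hand side of \eqref{interior}. Sobolev embedding starts the induction
at $j=0$, and we obtain smoothness and \eqref{interior} for $k\ge1$. For $k=0$,
which we shall not need separately, use the $L^{14}$ estimate for $L$, whose
leading coefficients are bounded in $C^{0,1/2}$.
\end{proof}

Being an $L^2$ limit of exact forms, $\chi$ satisfies $\int_M\chi\we\sigma=0$ for
every closed compactly supported 4-form $\sigma$. By Poincar\'e duality
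$\chi=d\eta$ for a smooth 2-form $\eta$. We need no estimate for $\eta$.
Returning to the original scale, we have proved all of Theorem~\ref{main} except
the decay.

\subsection{Decay along the end}

\begin{prop}
If $\tv$ is cylindrical and torsion-free on a cylindrical end $M_\infty$, then
$\chi$ decays with every rate $\delta<\delta_0$.
\end{prop}

\begin{proof}
Write $X_T=\{T\}\times X$. On $M_\infty$ we have $\nabla\tv=0$. Applying
\eqref{interior} to the translates of finitely many coordinate balls gives
\begin{equation}\label{tail}
\sup_{X_T}|\nabla^k\chi|\le C_k\norm{\chi}_{L^2(\{t>T-1\})}\qquad(T\ge1).
\end{equation}
In particular $\chi\to0$ uniformly as $t\to\infty$.

By \eqref{pde} the 4-form $\xi=*(\chi-Q(\chi))$ is closed on $M_\infty$. Let
$\chi_T,\xi_T$ be the pull-backs of $\chi,\xi$ to $X_T$. The cohomology class of
$\xi_T$ is independent of $T$, and $\xi_T\to0$, so $\xi_T$ is exact. Therefore
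\[ I(T)=\int_{X_T}\eta\we\xi \]
is unchanged if $\eta|_{X_T}$ is replaced by any other primitive of $\chi_T$. By
\eqref{poincare},
\[ |I(T)|\le\delta_0^{-1}\norm{\chi_T}_{L^2(X)}\norm{\xi_T}_{L^2(X)}. \]
Hence $I(T)\to0$, and Stokes' theorem gives
\[ E(T):=\int_{\{t>T\}}\chi\we\xi=-I(T). \]

Fix $0<\eps<1$. For large $t$ we have $|Q(\chi)|\le\eps|\chi|$, and so
$\chi\we\xi\ge(1-\eps)|\chi|^2\vol$. Put $e(T)=\int_{X_T}|\chi|^2$. Since
$|\chi_T|^2+|(*\chi)_T|^2=|\chi|^2$, for large $T$ we get
\[ E(T)\le\delta_0^{-1}\bigl(\tfrac12+\eps\bigr)e(T),\qquad
-E'(T)\ge(1-\eps)\,e(T). \]
Given $0<\delta<\delta_0$, a small enough $\eps$ yields $E'\le-2\delta E$ for
large $T$. Thus
\[ (1-\eps)\norm{\chi}^2_{L^2(\{t>T\})}\le E(T)=O(e^{-2\delta T}), \]
and the result follows from \eqref{tail}.
\end{proof}

Theorem~\ref{main} is now proved.

\section{An EAC manifold with holonomy $G_2$}\label{example}

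We now apply Theorem~\ref{main} to the example of \cite[\S4]{KN}, which is half
of a compact manifold of Joyce \cite[\S12.2]{joyce00}. The plan of resolving the
singularities in two stages is that of \cite{KN}. The estimates needed between
the stages come directly from \eqref{interior}.

\subsection{The orbifold and its resolution}

Let $x_1$ be the coordinate on $\RE$, and $x_2,\dots,x_7$ those on
$T^6=\RE^6/\ZE^6$. The involutions
\begin{align*}
\alpha(x)&=(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
\beta(x)&=(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
\gamma(x)&=(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7)
\end{align*}
of $\RE\times T^6$ preserve $\varphi_0$ and generate a group
$\Gamma\cong\ZE_2^3$. Put $\Gamma'=\langle\alpha,\beta\rangle$. Inspection of
$x_5,x_6,x_7$ shows that $\alpha,\beta,\gamma$ are the only non-trivial elements
with fixed points, that their fixed sets are disjoint, and that each component
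of a fixed set has stabiliser of order 2.

So each component $Z$ of the singular set of $(\RE\times T^6)/\Gamma$ is a copy
of $\RE\times T^2$ or $T^3$, with a neighbourhood $Z\times B_{4r}/\{\pm1\}$. Here
$B_r\subset\CX^2$ is the ball of radius $r$, and we fix $r$ so small that these
neighbourhoods are disjoint, also when $x_1$ is taken modulo 1. Blowing up the
origin in each $B_{4r}/\{\pm1\}$ gives a manifold $M_+$ with one cylindrical end.
Its cross-section $X$ is the corresponding resolution of $T^6/\Gamma'$.

\begin{thm}[{\cite[Theorem~4.1]{KN}}]\label{holonomy}
There is a torsion-free EAC \gtstr{} on $M_+$ whose metric has holonomy $G_2$,
and whose limiting metric on $X$ has holonomy $SU(3)$.
\end{thm}

We note first that $X$ and $M_+$ are simply-connected. By Armstrong's theorem
\cite{armstrong}, the quotient of $\RE^n$ by a discrete group of isometries is
simply-connected if the group is generated by elements with fixed points. This
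holds for the lifts of $\Gamma'$ and $\Gamma$ to $\RE^7$. Indeed,
$\alpha,\beta,\gamma$ have fixed points, and so does the unit translation in any
of $x_2,\dots,x_7$ composed with one of $\alpha,\beta$ which reverses that
coordinate. Both $B_r/\{\pm1\}$ and its blow-up are simply-connected, so by van
Kampen's theorem the resolution does not change the fundamental group.

\subsection{Eguchi--Hanson patches}\label{patch}

Call a family of \gtstr s $\varphi_s$ \emph{uniform} if each point is the centre
of a chart onto the unit ball in which the coefficients of $s^{-3}\varphi_s$, of
its metric and of the inverse metric are bounded in every $C^k$, independently of
the point and of $s$. A complete uniform family clearly satisfies (c) for some
$\nu$. It also satisfies (b) for some $\mu$, because a curvature bound and a
lower bound for the volumes of unit balls give a lower bound for the injectivity
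radius \cite[Theorem~4.7]{CGT}. Below, $O(s^4)$ means a bound in every $C^k$ for
the fixed flat metric.

We recall Joyce's patch \cite{joyce96}. Near a singular component $Z$, choose
local Euclidean coordinates $(y_1,y_2,y_3,z)\in\RE^3\times\CX^2$ in which
\begin{equation}\label{model}
\begin{aligned}
\varphi_0&=dy^{123}+dy^1\we\omega_1+dy^2\we\omega_2+dy^3\we\omega_3,\\
\Theta(\varphi_0)&=\tfrac12\omega_1^2+dy^{23}\we\omega_1+dy^{31}\we\omega_2
+dy^{12}\we\omega_3,
\end{aligned}
\end{equation}
with $\omega_1=\frac i2\p\bar\p|z|^2$ and $\omega_2-i\omega_3=dz_1\we dz_2$. Let
\[ h_s=\sqrt{|z|^4+s^4}-s^2\arsinh(s^2/|z|^2). \]
The forms $\frac i2\p\bar\p h_s,\omega_2,\omega_3$ extend to a hyper-K\"ahler
triple on the blow-up of $\CX^2/\{\pm1\}$. Its metric is the Eguchi--Hanson
metric, which is isometric to $s^2$ times a fixed asymptotically locally
Euclidean metric \cite{EH}, \cite[\S7.2]{joyce00}.

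On the annulus $r/2\le|z|\le r$ we have $h_s-|z|^2=O(s^4)$. Interpolate there by
a fixed radial cut-off function from $h_s$ inside to $|z|^2$ outside, and use the
resulting potential to define $\omega_1$ in \eqref{model}. For small $s$ this
gives a uniform family of closed \gtstr s $\varphi_s$ and closed 4-forms
$\vartheta_s$ on the resolution. They are invariant under translations in $y$,
and equal $\varphi_0$ and $\Theta(\varphi_0)$ for $|z|\ge r$. The form
\begin{equation}\label{psi}
\psi_s=\varphi_s-*_{\varphi_s}\vartheta_s
\end{equation}
satisfies $d^*\psi_s=d^*\varphi_s$, vanishes off the annulus, and is $O(s^4)$ on
it.

Patching along a non-compact $Z$ gives a form $\psi_s$ which is not in $L^2$.
This is the reason for treating the cross-section first.

\subsection{Proof of Theorem~\ref{holonomy}}

We take $s$ small throughout, and omit it from the notation.

\emph{Step 1: the cylinder.}
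Patch all the singularities of $(S^1\times T^6)/\Gamma'$, where $S^1=\RE/\ZE$.
Since $\gamma$ permutes the singular components freely, this can be done
$\gamma$-equivariantly. We obtain forms $\tv',\psi'$ on $S^1\times X$ which are
invariant under $S^1$ and $\gamma$, and satisfy (a)--(c) with constants
independent of $s$. Theorem~\ref{main} gives an invariant torsion-free \gtstr{}
$\varphi'=\tv'+\chi$, with $\chi$ exact and satisfying \eqref{bounds}. By
\eqref{interior} in the charts for $s^{-3}\tv'$, the family $\varphi'$ is again
uniform.

Pull $\varphi'$ back to $\RE\times X$. It is cylindrical in suitable coordinates,
by the following standard argument (cf.\ \cite[\S4.3]{KN}). The field
$V=\p/\p x_1$ is a Killing field on the compact Ricci-flat manifold
$S^1\times X$, so it is parallel by Bochner's theorem. As $X$ is
simply-connected, $V^\flat/|V|=dt$ on $\RE\times X$, where $t-|V|x_1$ is a
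function on $X$. Use $t$ in place of $x_1$. Then $\p/\p t=V/|V|$ preserves
$\varphi'$ and is the unit normal to the level sets of $t$, as required.

\emph{Step 2: flattening near the fixed set.}
The fixed set $F$ of $\gamma$ in $\RE\times X$ consists of two 3-tori, and
$\tv'=\varphi_0$ on $F\times B_{4r}$. Apply \eqref{interior} there, now in the
unscaled flat metric. Together with \eqref{bounds}, it shows that $\chi=O(s^4)$
on $N=F\times B_{3r}$. Hence also $\Theta(\varphi')-\Theta(\varphi_0)=O(s^4)$
on $N$.

Both of these closed forms have exact pull-back to $F$: the first is exact, and
the second has degree greater than $\dim F$. The radial homotopy formula in
$B_{3r}$ and Hodge theory on the flat manifold $F$ therefore give
\[ \varphi'-\varphi_0=d\sigma_2,\qquad
\Theta(\varphi')-\Theta(\varphi_0)=d\sigma_3\qquad\text{on }N, \]
with $\sigma_2,\sigma_3=O(s^4)$. By averaging we may take them
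$\gamma$-invariant. Let $\rho$ be a fixed radial cut-off function, supported in
$N$ and equal to 1 on $F\times B_{2r}$. The pair of closed $\gamma$-invariant
forms
\[ \bigl(\varphi'-d(\rho\sigma_2),\ \Theta(\varphi')-d(\rho\sigma_3)\bigr) \]
equals $(\varphi',\Theta(\varphi'))$ outside $N$. It equals
$(\varphi_0,\Theta(\varphi_0))$ on $F\times B_{2r}$, and differs from this flat
pair by $O(s^4)$ on the rest of $N$.

\emph{Step 3: the second resolution.}
Divide by $\gamma$ and patch along $F$ as in \S\ref{patch}. This gives a uniform
family of closed \gtstr s $\tv$ on $M_+$, cylindrical and torsion-free on the
end, together with closed 4-forms $\vartheta$. The form $\psi$ defined by
\eqref{psi} is $O(s^4)$ and is supported in the fixed compact region
$r/2\le|z|\le3r$ around $F$. So (a)--(c) hold with constants independent of $s$,
and Theorem~\ref{main} gives a torsion-free EAC \gtstr{} on $M_+$, asymptotic
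to $\varphi'$.

\emph{Step 4: holonomy.}
The compact simply-connected manifold $X$ has no non-zero parallel 1-form. So the
parallel 1-forms on $\RE\times X$ are the multiples of $dt$, and by
\S\ref{g2sub} the holonomy of $X$ is $SU(3)$.

For $M_+$ we need a special case of Nordstr\"om's criterion
\cite[Theorem~3.8]{jn}, which can be seen directly. If the holonomy were smaller
than $G_2$, there would be a non-zero parallel 1-form. By de Rham's splitting
theorem $M_+$ would then be a Riemannian product $\RE\times Y$. An EAC manifold
has linear volume growth, so $Y$ would have finite volume. The volumes of unit
balls are bounded below in $M_+$, and hence in $Y$, so $Y$ would be compact. But
then $M_+$ would have two ends. Therefore the holonomy is $G_2$. \qed

\begin{thebibliography}{99}

\bibitem{armstrong} M.~A. Armstrong, \emph{The fundamental group of the orbit
space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968),
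299--301.

\bibitem{bryant87} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann.
of Math. \textbf{126} (1987), 525--576.

\bibitem{bryant06} R.~L. Bryant, \emph{Some remarks on $G_2$-structures},
Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109;
arXiv:math/0305124.

\bibitem{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some
complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989),
829--850.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982),
15--53.

\bibitem{donaldson} S.~K. Donaldson, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge University Press, 2002.

\bibitem{EH} T. Eguchi and A.~J. Hanson, \emph{Asymptotically flat self-dual
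solutions to Euclidean gravity}, Phys. Lett. B \textbf{74} (1978), 249--251.

\bibitem{FG} M. Fern\'andez and A. Gray, \emph{Riemannian manifolds with
structure group $G_2$}, Ann. Mat. Pura Appl. \textbf{132} (1982), 19--45.

\bibitem{FHN} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Complete
noncompact $G_2$-manifolds with ALC asymptotics}, arXiv:2604.14704.

\bibitem{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung
von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math.
\textbf{40} (1982), 27--77.

\bibitem{joyce96} D.~D. Joyce, \emph{Compact Riemannian 7-manifolds with holonomy
$G_2$. I, II}, J. Differential Geom. \textbf{43} (1996), 291--328, 329--375.

\bibitem{joyce00} D.~D. Joyce, \emph{Compact manifolds with special holonomy},
Oxford University Press, 2000.

\bibitem{knowles} J.~K. Knowles, \emph{On Saint-Venant's principle in the
two-dimensional linear theory of elasticity}, Arch. Rational Mech. Anal.
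\textbf{21} (1966), 1--22.

\bibitem{kovalev03} A. Kovalev, \emph{Twisted connected sums and special
Riemannian holonomy}, J. Reine Angew. Math. \textbf{565} (2003), 125--160.

\bibitem{kovalev13} A. Kovalev, \emph{Asymptotically cylindrical manifolds with
holonomy $Spin(7)$. I}, arXiv:1309.5027.

\bibitem{KN} A. Kovalev and J. Nordstr\"om, \emph{Asymptotically cylindrical
7-manifolds of holonomy $G_2$ with applications to compact irreducible
$G_2$-manifolds}, Ann. Global Anal. Geom. \textbf{38} (2010), 221--257;
arXiv:0907.0497.

\bibitem{morrey} C.~B. Morrey, \emph{Multiple integrals in the calculus of
variations}, Springer, 1966.

\bibitem{jn} J. Nordstr\"om, \emph{Deformations of asymptotically cylindrical
$G_2$-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008),
311--348.

\bibitem{platt} D. Platt, \emph{Existence of torsion-free $G_2$-structures on
resolutions of $G_2$-orbifolds using weighted H\"older norms}, arXiv:2011.00482.

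\bibitem{toupin} R.~A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational
Mech. Anal. \textbf{18} (1965), 83--96.

\end{thebibliography}

\end{document}
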